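# The largest stochastic resonance gain in coupled fractional oscillators with reversible multiplicative noise, and the optimality of dichotomous noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

Collective stochastic resonance is studied in coupled oscillators with intrinsic and external damping of fractional orders α and β. The potential and coupling parameters may depend arbitrarily on any finite-state reversible Markov noise. The mean response is obtained exactly, together with a necessary and sufficient condition for its stability. The largest output amplitude gain over all such noises, couplings and system sizes is then determined, for a given mean potential parameter and given bounds on the variance and relaxation rates of the noise. For α + β ≥ 2, the amplitude and phase of any stable system at a given frequency are reproduced by one oscillator with asymmetric dichotomous noise of no larger variance. Symmetric trichotomous noise can be replaced in this way at all orders. The boundary α + β = 2 is sharp: below it the replacement can fail, and for β ≥ 1/3 three coupled oscillators can exceed the gain of every admissible dichotomous noise. The resonance reported earlier at zero potential parameter is shown to lie in the unstable range.

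## 1. Introduction

Noise can strengthen the response of a system to a periodic force. This effect, stochastic resonance (SR), was first described for bistable systems [1,2]. It also occurs in linear systems whose parameters are perturbed by coloured noise [3,4]. These are convenient models, because their mean response can often be found exactly with the Shapiro–Loginov formulae [5].

Fractional derivatives account for the memory of viscoelastic and disordered surroundings [6]. SR has been analysed in single fractional oscillators [7–9] and in globally coupled ordinary and fractional oscillators [10,11]. Vishwamittar [12] treated globally coupled oscillators with two fractional damping terms. That work derived the output amplitude gains for quadratic asymmetric dichotomous noise (ADN) and symmetric trichotomous noise (STN), and compared them at selected parameter values. Among the cases shown there, ADN gave the highest peaks for the unmodulated force. Later studies have added tempered memory [13], star coupling [14] and time delays [15]. Stability of network Volterra equations with switching regimes is considered in [16].

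These SR studies fix a noise model and examine the resulting gain. They leave open how large the gain can be, which noise produces it, and whether more noise levels or more oscillators can help. We are not aware of an earlier answer to these questions.

Here we answer them for all finite-state reversible noises. Section 3 gives the exact solution and its stability condition. Section 4 determines the attainable responses and the largest gain, Eqs. (17) and (18). Section 5 shows that a single oscillator with ADN can replace every other system, for all parameter values, if and only if α + β ≥ 2.

Two of our tools are established ones. Averaging conditionally on the state of a Markov noise is classical [17], and its dichotomous and trichotomous forms underlie [7–12]. Confining a complex response to a region bounded by circular arcs is the idea of the Bergman–Milton bounds for composite media [18–20].

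## 2. System model and other basics

*2.1 The model*

We consider N oscillators obeying

$$mD^\alpha x_j+\gamma D^\beta x_j+V_j(\chi)\,x_j=\sum_{i=1}^N C_{ij}(\chi)(x_i-x_j)+F_j(t,\chi). \tag{1}$$

The derivatives are of Caputo type, with 1 < α ≤ 2 and 0 < β ≤ 1. We take m, γ > 0 and non-random initial data. The noise χ(t) is a stationary irreducible Markov chain on a finite set, with generator L and stationary probabilities π. It is *reversible*, that is, it obeys detailed balance.

The functions $V_j$ and $C_{ij}=C_{ji}$ are real and otherwise arbitrary. We collect their terms in Eq. (1) into M(χ)x, where M is a symmetric matrix with row sums $V_j$. Every real symmetric matrix has this form.

The model of [12] has $V_j=k+a_1\chi+a_2\chi^2$ and a common quadratic coupling. Its heat-bath factor can be absorbed in the force. Equation (1) also permits a separate noise on each oscillator, since a collection of independent reversible chains is reversible.

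*2.2 The mean field*

The mean field is $X=N^{-1}\sum_jx_j$. For functions assigning an N-vector to each noise state n, we use the inner product

$$(f,f')=\frac1N\sum_n\pi_n\,\overline{f(n)}\cdot f'(n).$$

Both L and M are then self-adjoint, and −L ≥ 0. Let u be the constant unit vector (1,…,1). Let 𝓗 be the smallest subspace that contains u and is invariant under L and M. Let 𝓗′ be the part of 𝓗 orthogonal to u. We put

$$\bar k=(u,Mu),\qquad w=Mu-\bar k u,\qquad \|w\|^2=\frac1N\sum_j\big\langle (V_j-\bar k)^2\big\rangle. \tag{2}$$

Thus k̄ and ‖w‖² are the mean and variance of the potential parameter. The eigenvalues of −L on 𝓗′ will be called the *relaxation rates*.

Suppose that the model is invariant under a group of relabellings that can take any oscillator to any other. The only constant vectors in 𝓗 are then multiples of u, so every rate is at least the spectral gap of χ. This covers global coupling with a common noise, and with independent identically distributed noises.

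*2.3 Dichotomous and trichotomous noises*

In both noises the state is redrawn from π at the times of a Poisson process [17,21]. If the rate of that process is λ, then −L = λ on all functions of zero mean. In the model of [12] there is therefore a single relaxation rate.

For one oscillator with ADN we write V = k̄ + μ(t), where ⟨μ⟩ = 0 and μ² = Λ + δμ. Any variance Λ > 0, asymmetry δ and rate λ > 0 can occur. The STN takes the values ±a with probability p each, and 0 otherwise.

*2.4 The systems compared, and some symbols*

Fix the driving frequency Ω > 0 and positive numbers k̄, σ² and ν. A system (1) is *admissible* if:

- it is stable in the sense of section 3;
- its mean potential parameter is k̄, and its variance is at most σ²;
- all its relaxation rates are at least ν.

There is no restriction on N, on the number of noise states or on the couplings. We shall use

$$P(s)=ms^\alpha+\gamma s^\beta,\qquad z_0=\bar k+P(i\Omega),\qquad c(\lambda)=P(\lambda+i\Omega)-P(\lambda)=c_R+ic_I. \tag{3}$$

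Appendix A shows that $c_I>0$, that $c_I\to\infty$ as λ → ∞, and that $c_R$ is bounded.

## 3. Exact solution, stability and output amplitude gain

Let g(t) be the continuous, exponentially bounded function with Laplace transform 1/P(s) [6]. Equation (1) is equivalent to the Volterra equation

$$x=x^0+g*(F-Mx),$$

where x⁰ is the free motion with the given initial data. Its solution has a non-random exponential bound.

Let y(t) be the mean of x(t) conditioned on χ(t), so that ⟨X(t)⟩ = (u, y(t)). Consider a quantity determined by the noise up to time t′ < t. By the Markov property and reversibility, its mean given χ(t) is $e^{(t-t')L}$ applied to its mean given χ(t′). Hence

$$y(t)=x^0(t)+\int_0^t g(t-t')\,e^{(t-t')L}\,[F(t')-My(t')]\,dt'. \tag{4}$$

The Laplace transform of this equation is

$$T(s)\hat y(s)=\hat F(s)+(ms^{\alpha-1}+\gamma s^{\beta-1})x(0)+ms^{\alpha-2}\dot x(0),\qquad T(s)=P(s-L)+M. \tag{5}$$

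Both 𝓗 and its orthogonal complement are invariant under T(s). Only the part in 𝓗 affects ⟨X⟩, so we restrict all operators to 𝓗.

Let h(t) be the inverse transform of T(s)⁻¹. We call the system *stable* if h is absolutely integrable. Equivalently, every bounded force gives bounded conditional means in 𝓗. As in [12], this is a statement about first moments.

Suppose first that T(0) is positive definite. If Re s ≥ 0, Im s > 0 and λ ≥ 0, the argument of s + λ lies in (0, π/2]. Therefore Im P(s + λ) > 0, and

$$\operatorname{Im}(f,T(s)f)>0\qquad(f\ne0). \tag{6}$$

The sign is reversed for Im s < 0, and T(s) ≥ T(0) for real s ≥ 0. Thus T(s)⁻¹ is analytic for Re s > 0, continuous up to the imaginary axis, and $O(|s|^{-\alpha})$ at infinity. The inversion contour can be moved to that axis.

The derivative of T(iω)⁻¹ is $O(|\omega|^{\beta-1})$ near zero and $O(|\omega|^{-\alpha-1})$ at infinity. The function and its derivative consequently belong to $L^q$ for some q in (1, 2]. By the Hausdorff–Young inequality, (1 + t)h(t) belongs to $L^{q'}$, where q′ is the conjugate exponent. Hölder's inequality then shows that h is integrable.

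The initial data contribute the functions $s^{\beta-1}T^{-1}$, $s^{\alpha-2}T^{-1}$ and $ms^{\alpha-1}T^{-1}$. These are integrable along the imaginary axis, once 1/(s + 1) has been subtracted from the last. Their contribution to y(t) tends to zero by the Riemann–Lebesgue lemma.

Conversely, suppose that T(0) is not positive definite. The lowest eigenvalue of T(s) is continuous for real s ≥ 0 and tends to infinity, so it vanishes at some s ≥ 0. If h were integrable, its transform would be an inverse of T at that point, which is impossible.

**Result 1.** *The system is stable if and only if P(−L) + M is positive definite on 𝓗. Under the force $F_j=A\sin\Omega t$, the mean field then satisfies*

$$\langle X(t)\rangle-A\operatorname{Im}\big[H(i\Omega)e^{i\Omega t}\big]\to0,\qquad H(s)=(u,T(s)^{-1}u). \tag{7}$$

*The output amplitude gain is G = |H(iΩ)|.*

A drift f(χ) adds the constant (u, T(0)⁻¹f). A modulated force ψ(χ) sin Ωt has the complex amplitude (u, T(iΩ)⁻¹ψ). Below we consider the unmodulated force.

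For ADN, the basis $u,\ \mu/\sqrt\Lambda$ gives

$$T(s)=\begin{pmatrix}P(s)+\bar k&\sqrt\Lambda\\ \sqrt\Lambda&P(s+\lambda)+\bar k+\delta\end{pmatrix}. \tag{8}$$

This reproduces the known dichotomous gain [9,12]. The system is stable exactly when

$$\bar k>0,\qquad \bar k\,[P(\lambda)+\bar k+\delta]>\Lambda. \tag{9}$$

## 4. The largest output amplitude gain

*4.1 Restrictions on the response*

If w = 0, then H(iΩ) = 1/z₀. Otherwise let T′(s) be the compression of T(s) to 𝓗′. Elimination of this block gives

$$\frac1{H(i\Omega)}=z_0-\Sigma,\qquad \Sigma=(w,v),\qquad v=[T'(0)+c(-L)]^{-1}w. \tag{10}$$

Taking the inner product of v with the equation that defines it, we find

$$\overline\Sigma=(v,T'(0)v)+(v,c(-L)v).$$

The imaginary part is positive, so Σ ≠ 0. Division by |Σ|² yields

$$\zeta:=\frac1\Sigma=r+\tau z,\qquad r=\frac{(v,T'(0)v)}{|\Sigma|^2},\quad \tau=\frac{\|v\|^2}{|\Sigma|^2},\quad z=\frac{(v,c(-L)v)}{\|v\|^2}. \tag{11}$$

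Each of the three quantities is restricted.

- The number z is a convex combination of the values of c at the relaxation rates.
- The Cauchy–Schwarz inequality gives τ ≥ 1/‖w‖², with equality only when v is parallel to w.
- Positivity of T(0), tested on v − (Σ/k̄)u, gives (v, T′(0)v) > |Σ|²/k̄. Thus r > 1/k̄.

Every admissible system with w ≠ 0 therefore has ζ in the convex set

$$\mathcal K=\{r+\tau z:\ r>1/\bar k,\ \ \tau\ge1/\sigma^2,\ \ z\in\operatorname{conv}c([\nu,\infty))\}. \tag{12}$$

For one oscillator with ADN, Eq. (8) gives

$$\zeta=\frac{P(\lambda)+\bar k+\delta}{\Lambda}+\frac{c(\lambda)}{\Lambda}. \tag{13}$$

By Eq. (9), the admissible dichotomous noises fill exactly the set

$$\mathcal A=\{r+\tau c(\lambda):\ r>1/\bar k,\ \ \tau\ge1/\sigma^2,\ \ \lambda\ge\nu\}. \tag{14}$$

*4.2 Realization by three oscillators*

We now show that 𝒦 cannot be replaced by a smaller closed set. Take r + τz in 𝒦. The point z lies in a polygon with vertices on the curve c. Move z to the left until it meets an edge of the polygon, and absorb the displacement in r. We may then assume

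$$z=\vartheta c(\lambda_1)+(1-\vartheta)c(\lambda_2),\qquad \nu\le\lambda_1\le\lambda_2,\quad 0\le\vartheta\le1.$$

Let N = 3, and let χ be the interchange process on the six permutation matrices. It jumps from χ to $\chi E_{ij}$, where $E_{ij}$ is a transposition, at the rates

$$q_{12}=q_{13}=\lambda_1/3,\qquad q_{23}=(3\lambda_2-\lambda_1)/6.$$

This chain is reversible. Put $M(\chi)=\chi M_0\chi^{\mathsf T}$, with M₀ symmetric.

The functions χ ↦ χξ, with ξ a fixed 3-vector, form an invariant space containing u. On this space M acts as M₀, and −L acts as $\sum_{i<j}q_{ij}(I-E_{ij})$. The latter matrix has the eigenvectors (1,1,1), (2,−1,−1) and (0,1,−1), with eigenvalues 0, λ₁ and λ₂.

Normalize the last two eigenvectors to e₁ and e₂. Put $e=\sqrt\vartheta\,e_1+\sqrt{1-\vartheta}\,e_2$, and complete u, e to a real orthonormal basis. Since M₀ is arbitrary, we can arrange that in this basis

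$$T(0)=\begin{pmatrix}\bar k&\tau^{-1/2}&0\\ \tau^{-1/2}&r/\tau&0\\0&0&K\end{pmatrix},\qquad K>0. \tag{15}$$

This matrix is positive definite because k̄r > 1. The mean is k̄ and the variance is 1/τ ≤ σ², so the system is admissible. As K → ∞, Eq. (10) gives

$$\zeta\to\tau\,[\,r/\tau+(e,c(-L)e)\,]=r+\tau z.$$

The attainable values of ζ are thus dense in 𝒦.

*4.3 Evaluation of the largest gain*

Let $G_{\max}$ be the supremum of the gain over all admissible systems. We have shown that $1/G_{\max}$ is the infimum of |z₀ − 1/ζ| over 𝒦. This infimum lies between Im z₀ and |z₀|. Define

$$\ell(\varphi)=\inf_{\lambda\ge\nu}\operatorname{Re}[e^{-i\varphi}c(\lambda)],\qquad \frac1{2R(\varphi)}=\frac{\cos\varphi}{\bar k}+\frac{\ell(\varphi)}{\sigma^2}. \tag{16}$$

The function $\operatorname{Re}(e^{-i\varphi}\zeta)$ is bounded below on 𝒦 exactly when 0 ≤ φ ≤ π/2 and ℓ(φ) ≥ 0. Its infimum is then 1/(2R(φ)) > 0. In terms of Σ, the corresponding half-plane is the disc $|\Sigma-Re^{-i\varphi}|\le R$. Hence

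$$1/G\ \ge\ |z_0-Re^{-i\varphi}|-R.$$

For the reverse inequality, take 0 < ϱ < $1/G_{\max}$. Since ϱ < |z₀|, the set {ζ : |z₀ − 1/ζ| ≤ ϱ} is a closed disc. It does not meet the closure of 𝒦, so a line separates the two strictly. For the angle φ of that line, the Σ-disc above is at a distance greater than ϱ from z₀.

**Result 2.** *For all orders and parameter values, the values of ζ attained by admissible systems form a dense subset of 𝒦, and three oscillators suffice for this. The largest gain is given by*

$$\boxed{\ \frac1{G_{\max}}=\sup_{\substack{0\le\varphi\le\pi/2\\ \ell(\varphi)\ge0}}\Big\{\,\big|z_0-R(\varphi)e^{-i\varphi}\big|-R(\varphi)\Big\}.\ } \tag{17}$$

The formula simplifies over a whole band of frequencies. Let b be the minimum of $c_I$ on [ν, ∞), attained at λ\*. The choice φ = π/2 gives R = σ²/(2b).

Assume that −k̄ < Re P(iΩ) ≤ 0, which means 0 < Re z₀ ≤ k̄. The point of this disc nearest to z₀ is Σ = R(e^{iθ} − i), where θ = arg(z₀ + iR). There

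$$\frac{\sigma^2}{\Sigma}=b\,\frac{1+\sin\theta}{\cos\theta}+ib=Q+ib,\qquad Q=\frac{b\,(|z_0+iR|+\operatorname{Im}z_0+R)}{\operatorname{Re}z_0}.$$

By Eq. (13), this value is produced by the ADN with Λ = σ², λ = λ\* and δ = Q − k̄ − Re P(λ\* + iΩ).

It remains to check that this ADN is stable. Appendix A.1 shows that Re P(iΩ) ≤ 0 implies $c_R\le0$. Consequently

$$P(\lambda^*)+\bar k+\delta=Q-c_R(\lambda^*)>\frac{2bR}{\operatorname{Re}z_0}\ge\frac{\sigma^2}{\bar k},$$

which is condition (9).

**Result 3.** *If −k̄ < Re P(iΩ) ≤ 0, then for all orders*

$$\boxed{\ G_{\max}=\left[\ \Big|z_0+\frac{i\sigma^2}{2b}\Big|-\frac{\sigma^2}{2b}\ \right]^{-1}.\ } \tag{18}$$

*This gain is attained by one oscillator with the stable ADN just specified.*

We can also decide when noise is able to raise the gain at all. The inequality G > 1/|z₀| is equivalent to Re(z₀ζ) > 1/2. If Re z₀ ≤ 0 and Re[z₀c(λ)] ≤ 0 for every λ ≥ ν, this fails throughout 𝒦. Otherwise Re(z₀ζ) is unbounded above on 𝒜. Enhancement is therefore possible if and only if

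$$\operatorname{Re}z_0>0\quad\text{or}\quad\operatorname{Re}[z_0c(\lambda)]>0\ \text{ for some }\lambda\ge\nu. \tag{19}$$

## 5. Comparison with dichotomous noise and discussion

We say that a point z of the upper half-plane *dominates* z′ if z′ = x + yz with x ≥ 0 and y ≥ 1. If c(λ) dominates the point z of Eq. (11), then

$$\zeta=(r+\tau x)+\tau y\,c(\lambda).$$

By Eq. (13), this is the response of a stable ADN with rate λ and variance 1/(τy) ≤ ‖w‖². Its parameters depend on Ω.

*5.1 Trichotomous and other single-rate noises*

If there is a single rate λ, then z = c(λ). An equivalent ADN therefore exists for all α and β. It has the same mean and rate, and

$$\Lambda=\frac{c_I(\lambda)}{\operatorname{Im}\zeta},\qquad \delta=\Lambda\operatorname{Re}\zeta-\bar k-\operatorname{Re}P(\lambda+i\Omega). \tag{20}$$

Now let the noise be common to all oscillators, as in [12]. Equality Λ = ‖w‖² requires w to be an eigenvector of T′(0). This means that (V − k̄)² is a linear function of V, so that V takes only two values.

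If V takes three or more values, then Λ < ‖w‖². The point ζ is then interior to the set of stable ADN responses with rate λ and variance at most ‖w‖². The gain is the modulus of a nonconstant analytic function of ζ, so it has no maximum there.

Thus every stable STN that gives three distinct values of V is strictly outperformed by some stable ADN with the same mean and rate and no larger variance. This holds for any dependence of V on the noise, including the quadratic one.

*5.2 Arbitrary reversible noise with α + β ≥ 2*

Appendix A.2 proves that, for α + β ≥ 2, every convex combination of points $c(\lambda_j)$ is dominated by a single point c(λ). The rate λ lies between the smallest and the largest $\lambda_j$. It follows that 𝒦 = 𝒜.

*5.3 Failure for α + β < 2*

Fix m and Ω. Appendix A.3 shows that γ can be chosen so that:

- $c_I$ is strictly increasing;
- $c_I'(\lambda_0)=0$ and $c_R'(\lambda_0)<0$ at some λ₀ > 0;
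- Re P(iΩ) > 0.

For η > 0, put $f=c_I+\eta c_R$. Let f₀ be its minimum on [λ₀, ∞), attained at λ₂. Since f′(λ₀) < 0, we have λ₂ > λ₀ and f₀ < f(λ₀). As η → 0, f₀ tends to $c_I(\lambda_0)>c_I(\lambda_0/2)$. We can therefore fix η so small that

$$f_0>0,\qquad f(\lambda_0/2)<f_0,\qquad \arg P(i\Omega)<\arg(\eta+i). \tag{21}$$

Take ν to be the largest root of f = f₀ below λ₀. Then f ≥ f₀ on [ν, ∞). Equality holds at ν and λ₂, and at only finitely many points, since f is analytic and tends to infinity.

Let 𝒮 be the set of points dominated by some c(λ) with λ ≥ ν. It is closed because $c_I\to\infty$. It lies in the half-plane

$$\Pi=\{z:\ \operatorname{Im}z+\eta\operatorname{Re}z\ge f_0\},$$

and meets the boundary of Π at only finitely many points. Choose z\* outside 𝒮 on the segment joining the distinct points c(ν) and c(λ₂).

The point 1/k̄ + z\*/σ² belongs to the closure of 𝒦. It does not belong to the closure of 𝒜, which is 1/k̄ + 𝒮/σ². By section 4.2, some admissible three-oscillator system has a response that no admissible ADN reproduces.

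For β ≥ 1/3 the gain itself can be made larger. Put κ = k̄/σ². At ζ = 1/k̄ + z/σ², the inverse response is

$$Z(z)=P(i\Omega)+\frac{\bar k\kappa z}{1+\kappa z}. \tag{22}$$

The pole of Z is outside Π, so Z maps Π ∪ {∞} onto a closed disc. The inward normal at Z(z\*) has the direction of (η + i)/(1 + κz\*)². Hence Z(z\*) is the unique point of the disc nearest to the origin, provided that

$$\arg Z(z^*)+2\arg(1+\kappa z^*)=\arg(\eta+i). \tag{23}$$

The left side is continuous in κ. As κ → 0 it tends to arg P(iΩ), which is below the right side by Eq. (21). As κ → ∞ it tends to arg z₀ + 2 arg z\*.

Appendix A.1 gives arg z\* > βπ/2. Also arg P(iΩ) > βπ/2, so arg z₀ > βπ/2 for small k̄. The second limit then exceeds 3βπ/2 ≥ π/2, and Eq. (23) has a solution κ, which fixes σ².

For these parameters $G_{\max}=1/|Z(z^*)|$. The compact set Z(𝒮 ∪ {∞}) lies in the disc and omits Z(z\*). The supremum of the ADN gains is therefore strictly smaller than $G_{\max}$.

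**Result 4.** *(a) Suppose that α + β ≥ 2, or that there is a single relaxation rate. At a given frequency, every admissible system with w ≠ 0 has the same amplitude and phase as one oscillator with an admissible ADN of no larger variance.*

*(b) For every pair of orders with α + β < 2, there are parameter values at which a three-oscillator system has no such equivalent. If also β ≥ 1/3, they can be chosen so that its gain exceeds the supremum over all admissible ADN.*

*5.4 The parameter values used earlier*

The main parameter set of [12] is m = k = 1, γ = 0.4, α = 1.4, β = 0.6, ν = 0.04 and Ω = 0.4. It lies on the boundary α + β = 2, so Result 4(a) applies.

For linear noise, direct substitution gives z₀ ≈ 0.973 + 0.411i, so Result 3 applies as well. The function $c_I$ is increasing here, and $b=c_I(\nu)\approx0.425$.

By Eq. (8), an ADN of fixed asymmetry has its SR peak at Λ = Re{z₀[P(ν + iΩ) + k + δ]}. The table compares the peaks reported in [12] with Eq. (18) at the same variance.

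| δ in [12] | Variance at the peak | Peak gain in [12] | $G_{\max}$ | Optimal δ |
|---|---|---|---|---|
| 0 | 0.813 | 1.325 | 1.385 | 0.32 |
| 0.5 | 1.300 | 1.518 | 1.559 | 0.78 |

Throughout the band of Result 3, $G_{\max}$ increases with σ² towards

$$\big[m\Omega^\alpha\sin(\pi\alpha/2)+\gamma\Omega^\beta\sin(\pi\beta/2)\big]^{-1}.$$

This limit is independent of k̄ and ν. For the present parameters it is about 2.43.

*5.5 Zero potential parameter*

In [12], the noise intensity is required to stay below the first positive zero of the determinant at s = 0. For k > 0, Result 1 proves that this condition is sufficient. Indeed, T(0) is positive definite at zero intensity and remains so until its determinant vanishes.

The case k = 0 is different. Let $V=a_1\mu+a_2\mu^2$, with a₂ > 0 and $\mu^2=\Lambda_\mu+\delta_\mu\mu$. In the notation of Eq. (8),

$$\bar k=a_2\Lambda_\mu,\qquad \Lambda=(a_1+a_2\delta_\mu)^2\Lambda_\mu,\qquad \delta=(a_1+a_2\delta_\mu)\delta_\mu.$$

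Condition (9) becomes

$$\Lambda_\mu>\frac{a_1(a_1+a_2\delta_\mu)-a_2P(\nu)}{a_2^2}. \tag{24}$$

The right side is the critical intensity in Eq. (37) of [12], but the stable range lies *above* it. Below it, det T(0) < 0 and H(s) has a positive real pole, so the mean grows exponentially. The peaks in Fig. 9 of [12] lie in this unstable range and do not describe a stationary response.

For a common noise with the single rate ν, the operator T(0) equals P(ν) + V minus P(ν) times the projection on u. It is positive definite exactly when

$$P(\nu)+V>0\ \text{ in every state},\qquad \Big\langle\frac{V}{P(\nu)+V}\Big\rangle>0. \tag{25}$$

For STN with k = 0, the middle state has V = 0 and the probability p drops out of this condition. STN therefore gives a stationary response over exactly the same range of intensities as symmetric dichotomous noise.

## 6. Concluding remarks

We have replaced the comparison of two particular noises by an optimization over all finite-state reversible noises, symmetric couplings and system sizes. The conclusions are as follows.

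i) The mean response is stable exactly when the static operator P(−L) + M is positive definite.

ii) The largest gain is given by Eq. (17). In the band −k̄ < Re P(iΩ) ≤ 0 it has the closed form (18) and is attained by an explicit ADN.

iii) At all orders, an STN giving three distinct values of the potential parameter is strictly inferior to a suitably chosen ADN.

iv) For α + β ≥ 2, additional noise levels, relaxation rates or oscillators give no response beyond those of one oscillator with ADN. This boundary is sharp.

v) At zero potential parameter, the stable range lies above the critical intensity, for both ADN and STN.

These results concern the mean response, and the optimization concerns the unmodulated force. Higher moments and irreversible noises are not covered. For α + β < 2 and β < 1/3, Eq. (17) remains exact, but we have not decided whether it can exceed the best dichotomous gain.

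## Appendix A. Shape of the curve c(λ)

*A.1 Properties valid for all orders*

For λ > 0 and −2 ≤ ρ ≤ 2, define

$$d_\rho=\int_\lambda^{\lambda+i\Omega}s^{\rho-1}ds=\frac{(\lambda+i\Omega)^\rho-\lambda^\rho}{\rho},\qquad \theta=\arctan\frac\Omega\lambda,$$

with the limiting value at ρ = 0. Then $c=m\alpha d_\alpha+\gamma\beta d_\beta$ and $d_\rho'=(\rho-1)d_{\rho-1}$. Hence

$$c'=U-W,\qquad U=m\alpha(\alpha-1)d_{\alpha-1},\qquad W=\gamma\beta(1-\beta)d_{\beta-1}. \tag{A1}$$

We have $\operatorname{Im}d_\rho=|\lambda+i\Omega|^\rho\sin(\rho\theta)/\rho>0$. For large λ,

$$d_\rho=i\Omega\lambda^{\rho-1}+O(\lambda^{\rho-2}).$$

This proves the properties stated after Eq. (3). Three monotonicity statements are also needed.

**(a)** *The argument of $d_\rho$ increases strictly with ρ.*

Put x + iy = ρ log(1 + iΩ/λ). For ρ ≠ 0 we have 0 < |y| < π, and y has the sign of ρ. Differentiation gives

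$$\partial_\rho\arg d_\rho=\frac1\rho\operatorname{Im}\frac{x+iy}{1-e^{-x-iy}}=\frac y\rho\,\frac{e^{-x}(e^x-xS-\cos y)}{|1-e^{-x-iy}|^2},\qquad S=\frac{\sin y}{y}.$$

Minimization over x gives $e^x-xS\ge S-S\ln S>S>\cos y$. The derivative is therefore positive.

Since d₁ = iΩ, the point $d_\rho$ lies in the first quadrant for ρ < 1 and in the second for ρ > 1. In particular, $\limsup_{\lambda\to\infty}c_R\le0$.

**(b)** *For −1 < ρ < 1, the argument of $d_\rho$ increases strictly with λ.*

Its derivative is $(\rho-1)\operatorname{Im}(d_{\rho-1}/d_\rho)$, which is positive by (a). For β < 1 it follows that

$$\arg c>\arg d_\beta>\lim_{\lambda\to0}\arg d_\beta=\beta\pi/2.$$

**(c)** *For β < 1, the ratio Re U / Re W is nondecreasing in λ.*

For α = 2 the ratio is zero. For ρ < 1, the Laplace representation of $s^{\rho-1}$ gives

$$\operatorname{Re}d_\rho=\frac1{\Gamma(1-\rho)}\int_0^\infty(1-\cos\Omega t)\,e^{-\lambda t}\,t^{-\rho-1}dt.$$

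For α < 2 the ratio is thus a positive multiple of the mean of $t^{\beta-\alpha}$ under the weight $(1-\cos\Omega t)e^{-\lambda t}t^{-\beta}$. The λ-derivative of this mean is minus the covariance of t and $t^{\beta-\alpha}$. It is positive, because $t^{\beta-\alpha}$ is decreasing.

Now put

$$p=-c_R'=\operatorname{Re}W-\operatorname{Re}U,\qquad q=c_I'=\operatorname{Im}U-\operatorname{Im}W.$$

By (c), there is $\lambda_b\in[0,\infty]$ with p > 0 below $\lambda_b$ and p ≤ 0 above it. For β = 1 we have W = 0 and $\lambda_b=0$.

Thus $c_R$ first decreases, and is then nondecreasing with a nonpositive limit. This has two consequences:

- $c_R\le0$ above $\lambda_b$;
- $c_R\le0$ everywhere if $c_R(0)=\operatorname{Re}P(i\Omega)\le0$.

For β < 1, statement (a) gives 0 < arg W < arg U ≤ π/2, so that

$$q\le0\quad\Longrightarrow\quad p>0. \tag{A2}$$

Moreover, Im W / Im U is a positive constant times

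$$J(\theta)=\sin^{\alpha-\beta}\!\theta\ \frac{\sin[(1-\beta)\theta]}{\sin[(\alpha-1)\theta]},$$

and

$$\frac{J'}J=(\alpha-\beta)\cot\theta+(1-\beta)\cot[(1-\beta)\theta]-(\alpha-1)\cot[(\alpha-1)\theta]. \tag{A3}$$

*A.2 The case α + β ≥ 2*

A point z dominates z′ exactly when Im z ≤ Im z′ and arg z ≥ arg z′. This relation is transitive. If each $z_j$ dominates $z_j'$, then any convex combination of the $z_j'$ is dominated by some convex combination of the $z_j$.

For β < 1 we have 1 − β ≤ α − 1, and x cot(xθ) decreases with x. Equation (A3) then gives J′ > 0. Since θ decreases with λ, the ratio Im W / Im U decreases strictly with λ.

Hence q < 0 below some $\lambda_a$ and q > 0 above it. By Eq. (A2), $\lambda_a\le\lambda_b$. For β = 1 we have q > 0 everywhere and take $\lambda_a=\lambda_b=0$. There are three ranges to consider.

1. *Below $\lambda_a$.* Here $c_I$ decreases. The number −c′ = W − U is in the first quadrant, and arg(−c′) < arg W < arg c. Thus (arg c)′ = Im(c′/c) > 0. Each point of this part of the curve dominates the earlier ones.

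2. *Above $\lambda_b$.* Here $c_I$ increases, while $c_R$ is nonpositive and nondecreasing. Thus $c_R/c_I$ is nondecreasing. Each point of this part dominates the later ones.

3. *Between $\lambda_a$ and $\lambda_b$.* Here p, q > 0, and

$$\frac qp=\frac q{\operatorname{Im}U}\cdot\frac{\operatorname{Im}U}{\operatorname{Im}W}\cdot\frac{\operatorname{Im}W}{\operatorname{Re}W}\cdot\frac{\operatorname{Re}W}p .$$

All four factors are positive and nondecreasing in λ. The first two are so by Eq. (A3), the third by (b) and the fourth by (c). Therefore $dc_R/dc_I=-p/q$ is nondecreasing, and $c_R$ is a convex function of $c_I$.

Take a convex combination of points $c(\lambda_j)$, and let I be the smallest interval containing the $\lambda_j$. If I does not meet $[\lambda_a,\lambda_b]$, its nearer endpoint dominates every term, and hence the combination.

Otherwise, move each $\lambda_j$ to the nearest point of $I\cap[\lambda_a,\lambda_b]$. The first two cases give a convex combination z of the moved points that dominates the original one. Choose λ in that interval with $c_I(\lambda)=\operatorname{Im}z$. Jensen's inequality and the third case give $c_R(\lambda)\le\operatorname{Re}z$. Thus c(λ) dominates z, as required.

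*A.3 The case α + β < 2*

Now 1 − β > α − 1. We have J(0+) = 0, and Eq. (A3) gives J′(π/2) < 0. So J attains its maximum at an interior angle, corresponding to some λ₀ > 0.

Choose γ so that the maximum of Im W / Im U equals 1. Then q ≥ 0 and q(λ₀) = 0. The zeros of q are isolated by analyticity, so $c_I$ is strictly increasing. Equation (A2) gives $c_R'(\lambda_0)<0$.

It remains to find the sign of Re P(iΩ). Write x = 1 − β and y = α − 1. Since sin(xθ)/x ≤ sin(yθ)/y, we have max J ≤ x/y. On the other hand,

$$J(\pi/2)\ge\frac xy\,\frac{\sin(x\pi/2)}{x\pi/2}\ge\frac xy\cos\frac{x\pi}2\ge\frac xy\,\beta.$$

Evaluating Im W / Im U as λ → 0, we obtain

$$\frac\beta\alpha\,\frac{\gamma\Omega^\beta\cos(\pi\beta/2)}{m\Omega^\alpha|\cos(\pi\alpha/2)|}=\frac{J(\pi/2)}{\max J}\ge\beta.$$

Since α > 1, this gives Re P(iΩ) > 0.
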